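\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Banach property RD and approximate subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an inverse theorem for convolution operators on an arbitrary discrete group. If the operator norm of a non-negative function is nearly attained on a finite set of controlled size, then its excess over the $\ell^2$ norm is accounted for by an approximate subgroup. For groups of finite Assouad--Nagata dimension and their subgroups, it follows that approximate subgroups are the only obstruction to subexponential decay, and that such decay on $\ell^q$ for one $q>1$ implies it for all $q\le 2$. We apply this to the K-theory of $L^p$ group algebras.
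\end{abstract}

\section{Introduction}

Let $G$ be a countable group with a proper length function $\ell$, and let $B_n=\{g:\ell(g)\le n\}$. On a finitely generated group we always use a word length. Write $B^p_r(G)$ for the closure of $\C(G)$ in the bounded operators on $\ell^p(G)$, and $B^{p,*}_r(G)$ for the completion in the norm $\max\{\|f\|_{B(\ell^p)},\|f^*\|_{B(\ell^p)}\}$. Liao and Yu \cite{LY} asked whether the K-theory of these algebras depends on $p$. The comparison between $p=1$ and $p=2$ is the comparison between the Bost and Baum--Connes conjectures. The latter is now known to fail for some groups \cite{OAI}.

The main tool for a positive answer is an estimate on
$$C_q(n)=\sup\big\{\|f\|_{B(\ell^q)}/\|f\|_q:\ f\ne0,\ \supp f\subset B_n\big\},\qquad 1\le q\le2 .$$
A polynomial bound on $C_q$ is the Banach property $(RD)_q$ of \cite{LY}, and $(RD)_2$ is the usual property RD. By a theorem of Lafforgue, presented in \cite{LY}, a bound for $q$ passes to all smaller exponents. It has not been known whether one can go in the other direction, towards $C^*_r(G)$.

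Ma, Tiwari and Yu \cite{MTY} recently showed that, for the K-theory of $C^*_r(G)$, polynomial bounds can be replaced by the vanishing of the \emph{decay rate}
$$\psi(G)=\limsup_{n}\tfrac1n\log C_2(n).$$
They proved that $\psi(G)=0$ when $G$ acts geometrically on a CAT(0) space of finite asymptotic Assouad--Nagata dimension. This gives the Baum--Connes conjecture for cocompact lattices of every rank.

Here we drop both curvature and cocompactness, and determine exactly when the decay rate of a finite dimensional group vanishes. Put $d(x,y)=\ell(x^{-1}y)$. A set is \emph{$n$-connected} if any two of its points are joined by a chain in the set with steps of size at most $n$.

\begin{defi}\label{clusters}
Say that $G$ has \emph{exponentially bounded clusters} if there is $C>0$ such that, for every $n\ge1$, one can colour $G$ with $N(n)=e^{o(n)}$ colours so that each monochromatic $n$-connected set has at most $e^{Cn}$ elements.
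\end{defi}

This holds for finitely generated groups of finite asymptotic Assouad--Nagata dimension, for all their finitely generated subgroups, and for all finitely generated discrete subgroups of connected Lie groups (Lemma~\ref{examples}). Below, the terms $o(n)$ are uniform in the sets involved, and all sets are non-empty.

\begin{thm}\label{main}
Let $G$ have exponentially bounded clusters. The following are equivalent.
\begin{enumerate}
\item[(1)] $C_q(n)=e^{o(n)}$ for every $q\in[1,2]$. In particular $\psi(G)=0$.
\item[(2)] $C_q(n)=e^{o(n)}$ for some $q\in(1,2]$.
\item[(3)] $|AA'|\ge e^{-o(n)}|A||A'|$ for all $A\subset B_n$ and all finite $A'\subset G$.
\item[(4)] For some $\delta>0$, $\|1_A\|_{B(\ell^2)}\le e^{o(n)}|A|^{1-\delta}$ for all $A\subset B_n$.
\item[(5)] For some $\delta>0$, $|A^3|\ge e^{-o(n)}|A|^{1+\delta}$ for all $A\subset B_n$.
\end{enumerate}
\end{thm}

Thus any power saving over the trivial bound, for convolution norms or for product sets, forces the optimal one. On the exponential scale, $(2)\Rightarrow(1)$ is a converse to Lafforgue's theorem. Likewise $(3)\Rightarrow(1)$ is a converse to Sapir's observation that RD implies rapid expansion \cite{Sapir}. Some hypothesis on $G$ is needed, as Proposition~\ref{example} shows.

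We can also identify the decay rate, up to a constant, when it does not vanish. Define the growth rate of approximate subgroups by
$$\sigma(G)=\lim_{\eta\to0}\ \limsup_n\ \tfrac1n\log\max\big\{|A|:\ A\subset B_n,\ |A^3|\le e^{\eta n}|A|\big\}.$$

\begin{thm}\label{rate}
Let $G$ be finitely generated and of finite asymptotic Assouad--Nagata dimension, with control constant $\kappa$. Then
$$\sigma(G)\le 2\psi(G)\le 8(\kappa+1)\,\sigma(G).$$
\end{thm}

Both results come from a finite statement that holds in every group. Write $\|f\|=\|f\|_{B(\ell^2)}$. For a finite set $X\subset G$, let $\|f\|_X$ be the operator norm of the matrix $(f(x^{-1}y))_{x,y\in X}$.

\begin{thm}[Inverse theorem]\label{inverse}
For every $\eps>0$ there is an integer $R$ with the following property. Let $G$ be any group and let $f\ne0$ be a non-negative symmetric function on $G$ with finite support $S$. Suppose that $\|f\|\le K\|f\|_X$ for some finite $X\subset G$ and some $K\ge2$. Put $\Lambda=K^R|X|^\eps$. Then there is a set $A\subset (X^{-1}X)^4$, consisting of products of at most $R$ elements of $S$, such that
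$$|A|\ge\frac1\Lambda\cdot\frac{\|f\|^2}{\|f\|_2^2}\qquad\text{and}\qquad |A^3|\le\Lambda|A| .$$
\end{thm}

The exponent $2$ is optimal. For the characteristic function of a finite subgroup, the ratio $\|f\|^2/\|f\|_2^2$ equals the order of the subgroup.

From $(RD)_q$, Liao and Yu obtain K-theoretic information for $p\le q$ and for the dual exponents. In finite dimension we can now cover all $p$.

\begin{cor}\label{ktheory}
Let $G$ have exponentially bounded clusters and satisfy one of (1)--(5), for instance $(RD)_q$ for a single $q>1$. Then $B^{p,*}_r(G)\to B^p_r(G)$ is an isomorphism in K-theory for every $p\in[1,\infty]$. If moreover $G$ is in Lafforgue's class $\mathcal C'$, then
$$K_*(B^p_r(G))\cong K^G_*(\underline EG)\qquad\text{for all }p\in[1,\infty],$$
and $G$ satisfies the Baum--Connes conjecture.
\end{cor}

Condition (5) is the kind of statement that product theorems provide. As an illustration, the theorem of Breuillard, Green and Tao \cite{BGT} gives the following.

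\begin{cor}\label{linear}
A finitely generated discrete subgroup $G$ of $GL_d(\C)$ has $\psi(G)=0$ if and only if $\sup_N|N\cap B_n|=e^{o(n)}$, where $N$ runs over the nilpotent subgroups of $G$. In that case all conclusions of Corollary~\ref{ktheory} hold.
\end{cor}

Our estimates are subexponential, and we do not prove that $(RD)_q$ implies RD. For CAT(0) groups, \cite{MTY} verifies (1) directly and with an explicit rate, which we do not improve.

The closest earlier work is \cite{MTY}, where the norm is also localized and closed paths are also counted. There the paths are labelled by iterated CAT(0) midpoints. We use instead the entropy of a Markov chain, which needs no geometry. Theorem~\ref{inverse} is a non-commutative relative of the structure theorem of Bateman and Katz for non-smoothing sets \cite{BK}, although the proof is different. The pigeonhole over convolution powers is in the spirit of \cite{BG}. The last step adapts the symmetry set argument of \cite[\S2.6]{TV}.

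\section{Localization and product sets}

For a finitely supported $f$, let $T_f$ be the matrix $T_f(x,y)=f(x^{-1}y)$ on $\ell^2(G)$. It is the image of $f$ under the right regular representation, so $T_fT_h=T_{f*h}$ and $\|T_f\|=\|f\|$.

A metric space has \emph{finite asymptotic Assouad--Nagata dimension}, with control constant $\kappa\in\mathbb N$, if there is $N$ such that the following holds. For every $t\ge1$ the space is covered by $N$ families of sets of diameter at most $\kappa t$, and distinct members of one family are at distance greater than $t$.

\begin{lem}\label{examples}
Let a finitely generated group $G$ act isometrically on a space $Y$ of finite asymptotic Assouad--Nagata dimension. Suppose that, for some $o\in Y$, the number of $g\in G$ with $d(o,go)\le r$ grows at most exponentially in $r$. Then $G$ has exponentially bounded clusters.
\end{lem}

\noindent{\bf Proof.}
Choose $a\ge1$ with $d(o,go)\le a\,\ell(g)$ for all $g$, and take the cover at scale $t=an$. Colour $g$ by a family that covers $go$. The orbit map sends a monochromatic $n$-connected set into a single member of that family. Hence such a set lies in a left translate of $\{g:d(o,go)\le\kappa an\}$.
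\qed
\medskip

One may take for $Y$ a Cayley graph of a finite dimensional overgroup. If $G$ is discrete in a connected Lie group, take that Lie group with a left invariant Riemannian metric. Its dimension is finite by \cite{HP}, and the orbit bound follows by comparing volumes.

The next lemma is a form of operator norm localization \cite{CTWY}; compare \cite[Lemma~2.1]{MTY}.

\begin{lem}\label{local}
Let $G$ have exponentially bounded clusters. There is $C'>0$ such that, for every non-negative $f$ supported in $B_n$, some finite set $X$ satisfies
$$|X|\le e^{C'n}\qquad\text{and}\qquad\|f\|\le 2N(2n)\,\|f\|_X .$$
Under the hypothesis of Theorem~\ref{rate}, one can take $N$ constant and $X^{-1}X\subset B_{2(\kappa+1)n}$.
\end{lem}

\noindent{\bf Proof.}
Colour $G$ at scale $2n$. Every subset of $B_n$ is $2n$-connected, so $|B_n|\le N(2n)e^{2Cn}$. For each maximal monochromatic $2n$-connected set $U$, put $X_U=UB_n$. Then $|X_U|\le e^{C'n}$ for a suitable constant $C'$, and the sets $X_U$ belonging to one colour are disjoint.

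If $T_f(x,y)\ne0$ and $x\in U$, then both $x$ and $y$ lie in $X_U$. So $T_f$ is dominated entrywise by a sum of $N(2n)$ block diagonal matrices, whose blocks are the compressions of $T_f$ to the sets $X_U$. This gives $\|f\|\le N(2n)\sup_U\|f\|_{X_U}$.

In the last case use the colouring from Lemma~\ref{examples} with $a=1$. Then $U$ has diameter at most $2\kappa n$.
\qed
\medskip

We also need the easy passage from norms to product sets, which is known; see \cite{Sapir,Nica}.

\begin{lem}\label{easy}
Let $1<q\le2$ and $1/q+1/q'=1$. For $A\subset B_n$ and finite $A'\subset G$,
$$|A||A'|\le C_q(n)^{q'}|AA'| .$$
\end{lem}

\noindent{\bf Proof.}
By H\"older's inequality,
$$|A||A'|=\|1_A*1_{A'}\|_1\le|AA'|^{1/q'}\,C_q(n)\,(|A||A'|)^{1/q}.\eqno\qed$$

\section{An inverse theorem for convolution operators}

In this section we prove Theorem~\ref{inverse}. Fix $f,S,X,K$ as in its statement, and put $M=\|f\|/\|f\|_2\ge1$. Let $H(\nu)=-\sum\nu\log\nu$ denote entropy.

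The proof has three steps. We first find a probability measure $\nu$ such that two \emph{independent} samples from $\nu$ detect almost all of the norm of a power of $f$. We then count closed polygons with vertices drawn from $\nu$, and conclude that about $M^2$ translates of $\nu$ overlap $\nu$. Finally, these translations contain an approximate subgroup.

\begin{lem}\label{block}
Let $J\ge1$ be an integer. There are an integer $1\le m<2^J$ and a probability measure $\nu$ on $S^m\cap X^{-1}X$, with $|\supp\nu|\le|X|$, such that $F=f^{*2m}$ satisfies
\begin{equation}\label{eq:block}
H(\nu)+\sum_{u,v\in\supp\nu}\nu(u)\nu(v)\log F(u^{-1}v)\ \ge\ 2m\log\|f\|-\theta ,
\end{equation}
where $\theta=2m\log K+\frac1J\log|X|$.
\end{lem}

\noindent{\bf Proof.}
Put $r=\|f\|_X>0$. The compression of $T_f$ to $X$ is symmetric and has non-negative entries, so it has a non-negative unit eigenvector $\xi$ with eigenvalue $r$. On $\supp\xi$ define
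$$P(x,y)=\frac{f(x^{-1}y)\,\xi(y)}{r\,\xi(x)},\qquad \pi(x)=\xi(x)^2 .$$
Then $P$ is a Markov kernel, reversible with respect to the probability measure $\pi$. Since $P^j$ only counts paths that stay in $\supp\xi$,
\begin{equation}\label{eq:dom}
f^{*j}(x^{-1}y)\ \ge\ r^j\,P^j(x,y)\,\xi(x)/\xi(y).
\end{equation}

Let $h_j=\sum_w\pi(w)H(P^j(w,\cdot))$. These numbers lie in $[0,\log|X|]$. By telescoping, some $m\in\{1,2,4,\dots,2^{J-1}\}$ satisfies
$$h_{2m}-h_m\le\tfrac1J\log|X| .$$

Choose $w$ with law $\pi$, and then choose $u,v$ independently with law $\nu_w=P^m(w,\cdot)$. By reversibility, the pair $(u,v)$ has law $\pi(u)P^{2m}(u,v)$. In particular $u$ and $v$ both have law $\pi$, so $\E\log\xi(u)=\E\log\xi(v)$. Now (\ref{eq:dom}) gives
$$\E\log F(u^{-1}v)\ge2m\log r+\E\log P^{2m}(u,v)=2m\log r-h_{2m}.$$
Also $\E H(\nu_w)=h_m$ and $r\ge\|f\|/K$. Therefore the average over $w$ of the left side of (\ref{eq:block}), evaluated at $\nu_w$, is at least
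$$2m\log r-(h_{2m}-h_m)\ge2m\log\|f\|-\theta .$$

Fix a $w$ for which (\ref{eq:block}) holds. The measure $\nu_w$ is supported in $X\cap wS^m$. The inequality is invariant under left translation, so we take $\nu(u)=\nu_w(wu)$.
\qed
\medskip

Let $\lambda$ be the left regular representation, put $\zeta=\sqrt\nu$, and define
$$\phi(g)=\langle\lambda(g)\zeta,\zeta\rangle=\sum_u\zeta(u)\zeta(gu).$$
This function is symmetric, takes values in $[0,1]$, and has $\phi(e)=1$. Its support has at most $|X|^2$ elements and lies in $S^{2m}\cap(X^{-1}X)^2$.

\begin{lem}\label{moments}
For every integer $k\ge2$,
$$\sum_{g\in G}\phi(g)^k\ \ge\ M^2e^{-k\theta}.$$
\end{lem}

\noindent{\bf Proof.}
For $\mathbf u=(u_1,\dots,u_k)\in G^k$, with $u_{k+1}=u_1$, put
$$Z(\mathbf u)=\prod_{i=1}^k\zeta(u_i),\qquad W(\mathbf u)=\prod_{i=1}^kF(u_i^{-1}u_{i+1})^{1/2}.$$
The function $Z^2$ is the probability measure $\nu^{\otimes k}$, under which $u_i$ and $u_{i+1}$ are independent. By Jensen's inequality and (\ref{eq:block}),
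\begin{equation}\label{eq:lower}
\sum_{\mathbf u}Z(\mathbf u)W(\mathbf u)=\E\,\frac WZ\ \ge\ \exp\E\log\frac WZ\ \ge\ \big(\|f\|^{2m}e^{-\theta}\big)^{k/2}.
\end{equation}

The group $G$ acts freely on $G^k$ by diagonal left translation, and $W$ is constant on each orbit $O$. Every orbit has exactly one point with $u_1=e$. As $f$ is real and symmetric, it follows that
$$\sum_OW(O)^2=F^{*k}(e)=\|f^{*mk}\|_2^2\le\|f\|^{2mk-2}\|f\|_2^2=\|f\|^{2mk}M^{-2}.$$
Since the action is free, we also have
$$\sum_O\Big(\sum_{\mathbf u\in O}Z(\mathbf u)\Big)^2=\sum_g\sum_{\mathbf u}Z(\mathbf u)Z(g\mathbf u)=\sum_g\phi(g)^k .$$
Group the left side of (\ref{eq:lower}) by orbits and apply the Cauchy--Schwarz inequality. We obtain
$$\|f\|^{2mk}e^{-k\theta}\le\|f\|^{2mk}M^{-2}\sum_g\phi(g)^k .\eqno\qed$$
\medskip

For $0<\alpha\le1$ let $E_\alpha=\{g:\phi(g)\ge\alpha\}$. It is a finite symmetric set containing $e$.

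\begin{lem}\label{level}
At least $\frac{\alpha^2}2|E_\alpha|^2$ pairs $(g,h)\in E_\alpha\times E_\alpha$ satisfy $g^{-1}h\in E_{\alpha^2/2}$.
\end{lem}

\noindent{\bf Proof.}
Since $\|\zeta\|_2=1$,
$$\alpha^2|E_\alpha|^2\le\Big\langle\sum_{g\in E_\alpha}\lambda(g)\zeta,\zeta\Big\rangle^2\le\Big\|\sum_{g\in E_\alpha}\lambda(g)\zeta\Big\|_2^2=\sum_{g,h\in E_\alpha}\phi(g^{-1}h).$$
The terms smaller than $\alpha^2/2$ contribute at most $\frac{\alpha^2}2|E_\alpha|^2$. Every other term is at most $1$.
\qed
\medskip

A finite symmetric set $V\ni e$ is an \emph{$L$-approximate group} if $V^2$ is covered by $L$ left translates of $V$. We use Tao's non-commutative Balog--Szemer\'edi--Gowers theorem in the following form.

\begin{thm}[{\cite[\S5]{Tao}}]\label{bsg}
There is an absolute constant $c\ge1$ with the following property. Let $E$ be a finite subset of a group and let $Q\ge2$. Suppose that the equation $ab=a'b'$ has at least $|E|^3/Q$ solutions in $E^4$. Then there are a $Q^c$-approximate group $V$ and an element $x$ such that
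$$|V|\le Q^c|E|\qquad\text{and}\qquad|E\cap xV|\ge Q^{-c}|E| .$$
\end{thm}

\noindent{\bf Proof of Theorem~\ref{inverse}.}
Put $\tau=\eps/(21c)$. Choose positive integers $I$, then $k\ge2$, then $J$, so that
$$\frac2I\le\tau,\qquad\frac{2^{I+2}}k\le\tau,\qquad\frac{2^{I+1}}J\le\tau,\qquad\frac kJ\le\tau .$$
Take $m,\nu,\theta$ from Lemma~\ref{block}. As $m<2^J$, the integers $I,k,J,m$ are bounded in terms of $\eps$. We write $R_1,R_2,R_3$ for constants depending only on $\eps$. Numerical factors are absorbed into powers of $K\ge2$.

Put $\alpha_0=\frac12e^{-\theta}|X|^{-2/k}$. The elements with $\phi(g)<\alpha_0$ contribute at most
$$|X|^2\alpha_0^k\le\tfrac12M^2e^{-k\theta}$$
to the sum in Lemma~\ref{moments}. Since $\phi\le1$, we get
\begin{equation}\label{eq:size}
|E_{\alpha_0}|\ \ge\ \tfrac12M^2e^{-k\theta}\ \ge\ M^2K^{-R_1}|X|^{-\tau}.
\end{equation}

Define $\alpha_{j+1}=\alpha_j^2/2$, so that $\alpha_j=2(\alpha_0/2)^{2^j}$. The sets $E_{\alpha_j}$ increase with $j$, and their sizes lie between $1$ and $|X|^2$. Hence there is $j<I$ with
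$$|E_{\alpha_{j+1}}|\le|X|^{2/I}|E_{\alpha_j}| .$$
Put $E=E_{\alpha_j}$. By Lemma~\ref{level} and the Cauchy--Schwarz inequality, the number of solutions of $g^{-1}h=g'^{-1}h'$ in $E^4$ is at least
$$\frac{\alpha_{j+1}^2|E|^4}{|E_{\alpha_{j+1}}|}\ge\frac{|E|^3}Q,\qquad\text{where }Q=\alpha_I^{-2}|X|^{2/I}\ge2 .$$
We have $2/\alpha_0=4K^{2m}|X|^{1/J+2/k}$, and therefore
\begin{equation}\label{eq:Q}
Q\le(2/\alpha_0)^{2^{I+1}}|X|^{2/I}\le K^{R_2}|X|^{3\tau}.
\end{equation}

As $E$ is symmetric, Theorem~\ref{bsg} applies and gives $V$ and $x$. Set
$$A=E^2\cap V^2 .$$
For any $a\in E\cap xV$, the set $A$ contains $a^{-1}(E\cap xV)$. So $|A|\ge Q^{-c}|E|$, and
$$|A^3|\le|V^6|\le Q^{5c}|V|\le Q^{6c}|E|\le Q^{7c}|A| .$$
By (\ref{eq:size}) and (\ref{eq:Q}),
$$|A|\ge M^2K^{-R_3}|X|^{-4c\tau},\qquad|A^3|\le K^{R_3}|X|^{21c\tau}|A| .$$
Finally, $A\subset E^2\subset S^{4m}\cap(X^{-1}X)^4$. Any integer $R\ge\max\{R_3,2^{J+2}\}$ has the required property.
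\qed

\section{Self-improvement of Banach decay}

\begin{prop}\label{extract}
Let $G$ have exponentially bounded clusters, and let $\eta>0$. There is $R$ such that, for all large $n$, some $A\subset B_{Rn}$ satisfies
$$|A|\ge e^{-\eta n}C_2(n)^2\qquad\text{and}\qquad|A^3|\le e^{\eta n}|A| .$$
Under the hypothesis of Theorem~\ref{rate}, one can take $R=8(\kappa+1)$ for every $\eta$.
\end{prop}

\noindent{\bf Proof.}
Choose $f_0$ attaining $C_2(n)$, and put $f=|f_0|+|f_0^*|$. Then $f$ is non-negative, symmetric and supported in $B_n$, and $\|f\|/\|f\|_2\ge C_2(n)/2$. Take $X$ from Lemma~\ref{local}, and apply Theorem~\ref{inverse} with $K=2N(2n)$ and $\eps=\eta/(2C')$. The integer $R$ does not depend on $n$, so
$$4\Lambda\le4\,(2N(2n))^Re^{\eta n/2}\le e^{\eta n}$$
for all large $n$. This proves the first assertion. For the second, use $A\subset(X^{-1}X)^4\subset B_{8(\kappa+1)n}$.
\qed
\medskip

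\noindent{\bf Proof of Theorem~\ref{main}.}
Clearly (1) implies (2), and it implies (4) with $\delta=1/2$. By Lemma~\ref{easy}, (2) implies (3). Since $|A^3|\ge|A^2|$, (3) implies (5) with $\delta=1$. If (4) holds, then
$$|A|^2=\|1_A*1_A\|_1\le|A^2|^{1/2}\|1_A*1_A\|_2\le e^{o(n)}|A^2|^{1/2}|A|^{3/2-\delta},$$
which gives (5) with $2\delta$ in place of $\delta$.

Now assume (5). Fix $\eta>0$ and take $A\subset B_{Rn}$ from Proposition~\ref{extract}. As $R$ is fixed, (5) yields
$$|A|^\delta\le e^{o(n)}|A^3|/|A|\le e^{\eta n+o(n)}.$$
Hence $C_2(n)^2\le e^{\eta n}|A|\le e^{(1+1/\delta)\eta n+o(n)}$. Letting $\eta\to0$, we obtain $C_2(n)=e^{o(n)}$.

The bilinear map $(f,\xi)\mapsto f*\xi$ from $\ell^q(B_n)\times\ell^q(G)$ to $\ell^q(G)$ has norm $1$ for $q=1$ and norm $C_2(n)$ for $q=2$. Complex interpolation, as in Pisier's proof of Lafforgue's theorem in \cite{LY}, gives $C_q(n)\le C_2(n)^{2/q'}$. This proves (1).
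\qed
\medskip

\noindent{\bf Proof of Theorem~\ref{rate}.}
If $A\subset B_n$ and $|A^3|\le e^{\eta n}|A|$, then Lemma~\ref{easy} gives $|A|\le e^{\eta n}C_2(n)^2$. So $\sigma(G)\le2\psi(G)$.

Conversely, apply Proposition~\ref{extract} with $R=8(\kappa+1)$ along a sequence that realizes $\psi(G)$. For each $\eta$, the upper limit in the definition of $\sigma(G)$ is then at least $(2\psi(G)-\eta)/R$. Let $\eta\to0$.
\qed
\medskip

In Theorem~\ref{main}, exponentially bounded clusters cannot be weakened to at most exponential growth.

\begin{prop}\label{example}
Let $G=\bigoplus_{i\ge1}\Z$ with $\ell(x)=\sum_i|x_i|\log(i+1)$. Then $G$ has exponential growth and satisfies (5) with $\delta=1$, but $\psi(G)>0$.
\end{prop}

\noindent{\bf Proof.}
The series $\sum_xe^{-2\ell(x)}$ converges, and $B_n$ contains at least $e^n-2$ basis vectors. So the growth is exponential. As $G$ is abelian, $C_2(n)=|B_n|^{1/2}$, and hence $\psi(G)>0$.

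Let $s(n)=\max_{x\in B_n}\sum_i\log(1+|x_i|)$. Splitting the sum at any index $i_0$ gives
$$s(n)\le i_0\log(1+2n)+n/\log(i_0+2),$$
so $s(n)=o(n)$. Choose a sign for each coordinate at random. A given $x\in B_n$ lies in the resulting closed orthant with probability $2^{-|\supp x|}\ge e^{-s(n)}$. Thus every $A\subset B_n$ has a subset $A'$ in one orthant with $|A'|\ge e^{-s(n)}|A|$.

An element $z\in A'+A'$ is a sum of two elements of $A'$ in at most $\prod_i(1+|z_i|)\le e^{s(2n)}$ ways. Therefore $|A+A|\ge e^{-2s(n)-s(2n)}|A|^2$.
\qed

\section{K-theory of $B^p_r(G)$ and $B^{p,*}_r(G)$}

Let $A^p(G)$ be the completion of $\C(G)$ in the norm
$$\|f\|_{A^p}=\big\|\,|f|\,\big\|_{B^{p,*}_r(G)} .$$
This is an unconditional completion in the sense of \cite{Laf}. The next proposition is a standard spectral radius argument going back to \cite{Laf}. For $p=2$ it is contained in \cite[Theorem~1.6]{MTY}.

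\begin{prop}\label{spectral}
If $G$ satisfies (1), then for every $p\in[1,\infty]$ the maps
$$A^p(G)\to B^{p,*}_r(G)\to B^p_r(G)$$
induce isomorphisms in K-theory.
\end{prop}

\noindent{\bf Proof.}
Let $q=\min\{p,p'\}$, where $p'$ is dual to $p$. Recall that $\|f\|_{B(\ell^{p'})}=\|f^*\|_{B(\ell^p)}$. Testing $f$ or $f^*$ on $\delta_e$ gives $\|f\|_q\le\|f\|_{B^p_r}$. Hence, for $f$ supported in $B_n$,
$$\|f\|_{B^p_r}\le\|f\|_{B^{p,*}_r}\le\|f\|_{A^p}\le C_q(n)\|f\|_q\le C_q(n)\|f\|_{B^p_r}.$$
Apply this to the entries of the powers of a matrix $a\in M_k(\C(G))$. By (1), $a$ has the same spectral radius over all three algebras.

Suppose that $a$ is invertible over one of them. Choose $b\in M_k(\C(G))$ such that $1-ab$ and $1-ba$ have spectral radius less than $1$. Then $a$ is invertible over the other two as well.

In each algebra the invertible matrices form an open set, and $M_k(\C(G))$ is dense. So every map from a finite complex to $GL_k$, and every homotopy between piecewise linear such maps, can be replaced by a piecewise linear one with values in $M_k(\C(G))$. A map of this kind is continuous, and has invertible values, over all three algebras at once. The induced maps on $GL_k$ are therefore weak homotopy equivalences. Bott periodicity concludes the proof.
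\qed
\medskip

\noindent{\bf Proof of Corollary~\ref{ktheory}.}
The first statement follows from Theorem~\ref{main} and Proposition~\ref{spectral}. For $G$ in the class $\mathcal C'$, Lafforgue proved that the assembly map $K^G_*(\underline EG)\to K_*(\mathcal A)$ is an isomorphism for every unconditional completion $\mathcal A$ \cite[Th\'eor\`eme~0.0.2]{Laf}. Apply this to $\mathcal A=A^p(G)$. For $p=2$, the composition with $K_*(A^2(G))\to K_*(C^*_r(G))$ is the Baum--Connes assembly map \cite[Proposition~1.7.6]{Laf}.
\qed
\medskip

\noindent{\bf Proof of Corollary~\ref{linear}.}
The group $G$ has exponentially bounded clusters by Lemma~\ref{examples}. It belongs to $\mathcal C'$ because it acts properly and isometrically on the symmetric space $GL_d(\C)/U(d)$.

If $N$ is nilpotent and $A=N\cap B_n$, then $\|1_A\|=|A|$ by amenability. So $|A|\le C_2(n)^2$, and the condition is necessary.

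For the converse we check (5). Let $A\subset B_n$ and put $L=\max\{2,|A^3|/|A|\}$. By \cite[\S3]{Tao}, $A$ is contained in an $L^{O(1)}$-approximate group. By \cite{BGT}, there is $c_d$ such that this approximate subgroup of $GL_d(\C)$ is covered by $L^{c_d}$ left cosets of a nilpotent subgroup $N_0$ of $GL_d(\C)$.

One of these cosets contains at least $L^{-c_d}|A|$ elements of $A$. Multiplying them on the left by the inverse of one of them, we find as many elements in $(N_0\cap G)\cap B_{2n}$. Hence $|A|\le L^{c_d}e^{o(n)}$, which is (5) with $\delta=1/c_d$.
\qed
\medskip

\noindent{\bf Remark.}
In a cocompact lattice of a connected linear semisimple Lie group, every nilpotent subgroup preserves a flat, by the solvable subgroup and flat torus theorems \cite[II.7]{BH}. Projecting the base point onto that flat bounds $|N\cap B_n|$ by a polynomial independent of $N$. So Corollary~\ref{linear} gives another proof of the theorem of \cite{MTY} for these lattices. It also shows that the RD hypothesis on them in \cite{LY} is unnecessary.

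\section{Open problems}

\begin{enumerate}
\item Does $(RD)_q$ for one $q>1$ imply RD for finitely generated groups? The factor $|X|^\eps$ in Theorem~\ref{inverse} prevents our argument from working on the polynomial scale.
\item Does (2) or (3) imply (1) for every finitely generated group? The group in Proposition~\ref{example} satisfies neither (2) nor (3).
\item Let $G$ have finite asymptotic Assouad--Nagata dimension and $\psi(G)>0$. Must $\sup_N|N\cap B_n|$, taken over the amenable subgroups $N$, fail to be subexponential?
\item Is $K_*(B^p_r(SL_d(\Z)))$ independent of $p$ for every $d$? For $d\ge3$ the decay rate is positive, so Proposition~\ref{spectral} does not apply.
\end{enumerate}

\end{document}
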